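\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,geometry,cite}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{\textbf{A short proof of the boundary contact formula for reflected random walks in the quarter plane}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoang and Raschel expressed the generating function of the number of boundary contacts of a singular reflected walk in the quarter plane as an explicit series. We give a short, self-contained proof of their theorem. A scaling inequality shows that the series is bounded, and close to $1$ far from the axes. Evaluated along the walk, the series then gives a bounded martingale, whose limit is read off from the law of large numbers. No parametrization of the kernel curve, hitting estimate or induction on the number of contacts is needed, and the moment assumptions can be dropped. We also derive their recursion for identical reflections from a single pathwise identity.
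\end{abstract}

\section{Introduction and main results}

This paper concerns the total time $Z$ that a reflected random walk spends on the boundary of the quarter plane, when its drift points into the cone. The law of $Z$ was found by Hoang and Raschel \cite{HoRa-25} for two classes of walks, and our purpose is to simplify their proofs.

The method is already visible in dimension one. Let a walk on the non-negative integers jump from $0$ to $1$, and elsewhere move by $+1$ or $-1$ with probabilities $p>\frac12$ and $1-p$. For $|z|<1$ and $\alpha=(1-p)/p$, the function
\begin{equation*}
g(i)=1-\frac{1-z}{1-\alpha z}\,\alpha^i
\end{equation*}
is harmonic away from $0$ and satisfies $g(0)=zg(1)$. If $S_n$ is the position at time $n$ and $Z(n)$ the number of earlier visits to $0$, then $z^{Z(n)}g(S_n)$ is a bounded martingale. Since $g$ tends to $1$ at infinity, the martingale tends to $z^Z$, and so $g$ is the generating function of $Z$. We will see that the same reasoning works in the quadrant, with a series in place of the two terms of $g$. We first describe the earlier work.

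\paragraph{Compensation approach.}
Adan, Wessels and Zijm \cite{AdWeZi-93} built stationary distributions as series of products $\alpha^i\beta^j$, in which each term cancels the error of its predecessor on one axis. Hoang, Raschel and Tarrago \cite{HoRaTa-23} used this method to compute $\mathbf P(Z=0)$ for singular walks, that is, walks whose coordinate sum never decreases. The main theorem of \cite{HoRa-25}, their Theorem~5, extends this to the whole law of $Z$. Brownian versions of the method are surveyed in \cite[Sec.~12]{Fr-26}. Contacts of singular lattice paths are also counted in \cite{Bo-26}, where the question is the differential nature of the generating function.

\paragraph{The original proof.}
The only proof of \cite[Thm~5]{HoRa-25} that we know of is the original one. It has four stages.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item The kernel curve is parametrized, using results of \cite{HoRaTa-23}, and the parameters of the series are compared with an auxiliary sequence (Lemmas~8--11 there).
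\item The generating function and the series are shown to solve the same linear system, which has many solutions (Lemmas~1, 6, 12 and Proposition~7).
\item For each $n$, the probability $\mathbf P(Z=n)$ is estimated as the starting point goes to infinity in any direction, by following the walk from contact to contact (Lemmas~4 and 13--15).
\item These estimates are matched with the Taylor coefficients of the series, and the maximum principle is applied inductively in $n$.
\end{enumerate}

\paragraph{Martingales.}
Identifying a bounded solution of a boundary value problem by evaluating it along the process is the classical Feynman--Kac argument. For reflected Brownian motion in an orthant, it is used to characterize absorption probabilities in \cite{ErFrHu-21} and \cite[Prop.~6]{FrRa-22}. It suits the present problem for the following reason. The maximum principle needs the behavior at infinity in all directions, including along the axes, and this is the work done in stage~(iii). The martingale does not see the directions along the axes. A path with infinitely many contacts has weight zero when $|z|<1$, and a path with finitely many contacts ends as a free walk, which moves away from both axes.

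\paragraph{Main results.}
Section~\ref{sec:first} treats identical reflections on the two axes. Theorem~\ref{thm:first}, which contains \cite[Thm~2]{HoRa-25}, follows from one identity between events.

Section~\ref{sec:second}, which is independent of the other sections, proves the main theorem (Theorem~\ref{thm:main}). Stage~(i) is replaced by the inequality \eqref{eq:scaling}. From stage~(ii) we keep only a product bound on the coefficients and the cancellation that defines them. Stages~(iii) and~(iv) are replaced by the martingale. The only limit theorem of probability that we use is the strong law of large numbers, and the finiteness of $Z$ comes out as a consequence.

Section~\ref{sec:remarks} discusses the assumptions.

\paragraph{Notation.}
Let $\mathbb N=\{1,2,\ldots\}$ and $\mathbb N_0=\mathbb N\cup\{0\}$, and let $\partial=\mathbb N_0^2\setminus\mathbb N^2$ be the boundary of the quadrant. For a walk $\{S_n^x\}_{n\geq0}$ started at $x$, put
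\begin{equation*}
Z_x(n)=\sum_{t=0}^{n-1}\mathbf 1_\partial(S_t^x),\qquad
Z_x=\lim_{n\to\infty}Z_x(n),\qquad
f_n(x)=\mathbf P(Z_x=n).
\end{equation*}
The symbols $\wedge$ and $\vee$ stand for minimum and maximum, and $0^0=1$.

\section{A first model: one reflection law for both axes}
\label{sec:first}

\subsection{The model}

Let $\xi$ be a random vector of $\mathbb Z^2$ whose coordinates are at least $-1$, and let $\eta$ be a random vector of $\mathbb N_0^2$. The walk is the Markov chain on $\mathbb N_0^2$ whose step is distributed as $\xi$ from a point of $\mathbb N^2$, and as $\eta$ from a point of $\partial$. These are Assumptions (A1), (A2) and (A5) of \cite{HoRa-25}; the other three will not be used. Let $\{\xi_t\}_{t\geq1}$ and $\{\eta_n\}_{n\geq1}$ be mutually independent copies of $\xi$ and $\eta$, and put
\begin{equation*}
W_t=\xi_1+\cdots+\xi_t,\qquad R_n=\eta_1+\cdots+\eta_n.
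\end{equation*}

\subsection{A pathwise proof of the recursion}

\begin{theorem}[{\cite[Thm~2]{HoRa-25}}]
\label{thm:first}
For all $x\in\mathbb N_0^2$ and $n\geq0$,
\begin{equation}
\label{eq:cdf}
\mathbf P(Z_x\leq n)=\mathbf E f_0(x+R_n).
\end{equation}
Hence $f_1(x)=\mathbf Ef_0(x+\eta)-f_0(x)$, and $f_{n+1}(x)=\mathbf Ef_n(x+\eta)$ for $n\geq1$.
\end{theorem}

The coupling in \cite{HoRa-25} moves the first reflection to the start of the path. We move $n$ reflections at once, by drawing the steps from two stacks, a device familiar from \cite{DiFu-91}.

\begin{proof}
Let the walk take the first unused $\xi_t$ when it is in $\mathbb N^2$, and the first unused $\eta_n$ when it is on $\partial$. This gives the right law, because the unused variables are independent of the past. After $t$ interior steps and $b$ boundary steps the position is $x+W_t+R_b$, and $Z_x$ is the total number of boundary steps. We claim that
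\begin{equation}
\label{eq:events}
\{Z_x\leq n\}=\{x+R_n+W_t\in\mathbb N^2\text{ for all }t\geq0\}.
\end{equation}
On the right-hand event, a walk that has made $n$ boundary steps can never make another. Conversely, if $Z_x\leq n$, there are infinitely many interior steps. The $(t+1)$th starts from a point $x+W_t+R_b\in\mathbb N^2$ with $b\leq n$, and adding $R_n-R_b\in\mathbb N_0^2$ keeps this point in $\mathbb N^2$.

Conditioning on $R_n$ in \eqref{eq:events} gives \eqref{eq:cdf}. With $T\varphi(x)=\mathbf E\varphi(x+\eta)$, we obtain $f_n=T^nf_0-T^{n-1}f_0$ for $n\geq1$, and the recursion follows.
\end{proof}

\section{A second model: singular walks with two reflection laws}
\label{sec:second}

\subsection{The model}

Let $Q=\mathbb N_0^2\setminus\{(0,0)\}$. We are given three probability distributions $\{p_{k,\ell}\}$, $\{h_{k,\ell}\}$ and $\{v_{k,\ell}\}$ on $\mathbb Z^2$ such that:
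\begin{enumerate}[label=(C\arabic*),ref={\rm(C\arabic*)},itemsep=0pt]
\item\label{C1} $p_{k,\ell}=0$ unless $k,\ell\geq-1$ and $k+\ell\geq0$, and $p_{-1,1}p_{1,-1}>0$ (\textit{singular walk});
\item\label{C2} $\sum kp_{k,\ell}$ and $\sum\ell p_{k,\ell}$ belong to $(0,\infty]$ (\textit{drift in the cone});
\item\label{C3} $h_{k,\ell}=v_{k,\ell}=0$ unless $(k,\ell)\in Q$ (\textit{non-negative reflections});
\item\label{C4} $\sum\ell h_{k,\ell}$ and $\sum kv_{k,\ell}$ belong to $(0,\infty]$ (\textit{the walk can leave each axis}).
\end{enumerate}
In the numbering of \cite{HoRa-25}, \ref{C1} is (B2)--(B4), \ref{C3} is (B7), and \ref{C4} is part of (B8). Condition \ref{C2} is the standing assumption of that paper, made in its abstract and introduction. We return to \ref{C2} and \ref{C3} in Section~\ref{sec:remarks}.

Take mutually independent random vectors $\xi_n$, $\eta^{\mathbf h}_n$, $\eta^{\mathbf v}_n$, $n\geq1$, with respective laws $p$, $h$, $v$. For $x\in Q$, set $S_0^x=x$ and
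\begin{equation*}
S^x_{n+1}-S^x_n=
\begin{cases}
\xi_{n+1}&\text{if }S_n^x\in\mathbb N^2,\\
\eta^{\mathbf h}_{n+1}&\text{if }S_n^x\in\mathbb N\times\{0\},\\
\eta^{\mathbf v}_{n+1}&\text{if }S_n^x\in\{0\}\times\mathbb N.
\end{cases}
\end{equation*}
The walk stays in $Q$, so no rule is needed at the origin. The quantity to be computed is
\begin{equation*}
F(x,z)=\sum_{n\geq0}f_n(x)z^n=\mathbf E\bigl[z^{Z_x};\,Z_x<\infty\bigr],\qquad x\in Q,\quad z\in\mathbb C,\quad |z|\leq1.
\end{equation*}

\subsection{Main result}

For $\alpha,\beta\in(0,1]$, put
\begin{equation*}
P(\alpha,\beta)=\sum_{k,\ell}p_{k,\ell}\alpha^k\beta^\ell,\quad
H(\alpha,\beta)=\sum_{k,\ell}h_{k,\ell}\alpha^k\beta^\ell,\quad
V(\alpha,\beta)=\sum_{k,\ell}v_{k,\ell}\alpha^k\beta^\ell.
\end{equation*}
By Lemma~\ref{lem:roots} below, $P(\cdot,\beta)=1$ has a unique root $u^*(\beta)$ in $(0,\beta)$, and $P(\alpha,\cdot)=1$ has a unique root $v^*(\alpha)$ in $(0,\alpha)$. The functions $u^*$ and $v^*$ of \cite{HoRa-25} also select roots in these intervals, so they agree with ours. Let $\alpha_0=\beta_0=1$ and
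\begin{equation}
\label{eq:sequence}
\begin{cases}
\alpha_m=u^*(\beta_{m-1}),\quad\beta_m=v^*(\alpha_m),&m\geq1,\\
\beta_m=v^*(\alpha_{m+1}),\quad\alpha_m=u^*(\beta_m),&m\leq-1.
\end{cases}
\end{equation}
Define $c_m=c_m(z)$ and $d_m=d_m(z)$, $m\in\mathbb Z$, by starting from $c_0=1$ and solving in both directions the relations
\begin{align}
c_m\bigl(1-zV(\alpha_m,\beta_m)\bigr)+d_{m+1}\bigl(1-zV(\alpha_{m+1},\beta_m)\bigr)&=0,\label{eq:V}\\
c_m\bigl(1-zH(\alpha_m,\beta_m)\bigr)+d_m\bigl(1-zH(\alpha_m,\beta_{m-1})\bigr)&=0.\label{eq:H}
\end{align}
The proof of Lemma~\ref{lem:bound} shows that no division by zero occurs for $|z|\leq1$. Finally, for $x=(i,j)$, let
\begin{equation}
\label{eq:G}
G(x,z)=\sum_{m\in\mathbb Z}\bigl(c_m(z)\alpha_m^i\beta_m^j+d_{m+1}(z)\alpha_{m+1}^i\beta_m^j\bigr).
\end{equation}

\begin{theorem}[{\cite[Thm~5]{HoRa-25}}, without moment assumptions]
\label{thm:main}
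Assume \ref{C1}--\ref{C4}. For every $x\in Q$ and every complex $z$ with $|z|\leq1$, the series \eqref{eq:G} converges absolutely and $F(x,z)=G(x,z)$. Moreover, $Z_x<\infty$ almost surely.
\end{theorem}

\subsection{A bound for the series}

We begin with the roots.

\begin{lemma}
\label{lem:roots}
The roots $u^*(\beta)$ and $v^*(\alpha)$ exist and are unique for all $\alpha,\beta\in(0,1]$. With $\alpha_1=u^*(1)<1$ and $\beta_{-1}=v^*(1)<1$, they satisfy
\begin{equation*}
u^*(\beta)\leq\alpha_1\beta\quad\text{and}\quad v^*(\alpha)\leq\beta_{-1}\alpha.
\end{equation*}
\end{lemma}

Linear bounds of this kind are derived in \cite[Sec.~2]{HoRaTa-23} and in the proof of \cite[Lem.~11]{HoRa-25}, with constants given by the maxima of the two branches of the curve $P=1$. Scaling from the point $(\alpha_1,1)$ makes the study of these branches unnecessary.

\begin{proof}
By symmetry, it is enough to treat $u^*$. Each power $\alpha^k$ with $k\geq-1$ is convex, and $p_{-1,1}>0$. So the continuous function $P(\cdot,\beta)$ is strictly convex on $(0,1]$ and tends to $\infty$ at $0$. As $P(\beta,\beta)\leq1$ by \ref{C1}, it takes the value $1$ at most once in $(0,\beta)$.

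For $\beta=1$, this function equals $1$ at $\alpha=1$, where its left derivative is positive by \ref{C2}. Hence there is a root $\alpha_1\in(0,1)$. For any $\beta\in(0,1]$, the condition $k+\ell\geq0$ gives
\begin{equation}
\label{eq:scaling}
P(\alpha_1\beta,\beta)=\sum_{k,\ell}p_{k,\ell}\,\alpha_1^k\beta^{k+\ell}\leq P(\alpha_1,1)=1,
\end{equation}
and so there is a root in $(0,\alpha_1\beta]$.
\end{proof}

Put $\rho=\alpha_1\vee\beta_{-1}<1$. We number the terms of \eqref{eq:G} consecutively:
\begin{equation*}
w_{2m}=(\alpha_m,\beta_m),\quad a_{2m}=c_m,\qquad
w_{2m+1}=(\alpha_{m+1},\beta_m),\quad a_{2m+1}=d_{m+1}.
\end{equation*}
Writing $(\alpha,\beta)^{(i,j)}=\alpha^i\beta^j$, we have $G(x,z)=1+\sum_{r\neq0}a_rw_r^x$, and $P(w_r)=1$ for every $r$. The next lemma is the only estimate on $G$ that we need.

\begin{lemma}
\label{lem:bound}
There is a constant $C$ such that, for all $x=(i,j)\in Q$ and $|z|\leq1$,
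\begin{equation}
\label{eq:bound}
|G(x,z)-1|\leq\sum_{r\neq0}|a_r|\,w_r^x\leq C\,|1-z|\,\rho^{\,i\wedge j}.
\end{equation}
\end{lemma}

\begin{proof}
The sequences $\beta_0,\alpha_1,\beta_1,\alpha_2,\ldots$ and $\alpha_0,\beta_{-1},\alpha_{-1},\beta_{-2},\ldots$ start at $1$, and by Lemma~\ref{lem:roots} each term is at most $\rho$ times the previous one. For $r\geq1$, one coordinate of $w_{\pm r}$ is therefore at most $\rho^{r-1}$, and the other is at most $\rho^r$. Since $i+j\geq1$,
\begin{equation}
\label{eq:decay}
w_{\pm r}^x\leq\rho^{(r-1)(i+j)}\rho^{\,i\wedge j}\leq\rho^{r-1}\rho^{\,i\wedge j}.
\end{equation}
By \ref{C3}, we may average this inequality over $x$ with the weights $h$ or $v$. This shows that $H(w_{\pm r})$ and $V(w_{\pm r})$ are at most $\rho^{r-1}$.

The relations \eqref{eq:V} and \eqref{eq:H} first give
\begin{equation*}
a_1=-\frac{1-z}{1-zV(\alpha_1,1)},\qquad a_{-1}=-\frac{1-z}{1-zH(1,\beta_{-1})},
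\end{equation*}
where $V(\alpha_1,1)<1$ and $H(1,\beta_{-1})<1$ by \ref{C4}. They then give
\begin{equation}
\label{eq:ratio}
|a_{\pm(r+1)}|\leq\frac{1+\rho^{r-1}}{1-\rho^r}\,|a_{\pm r}|,\qquad r\geq1.
\end{equation}
The product of these factors over $r\geq1$ converges. So all the $|a_r|$ with $r\neq0$ are bounded by one constant times $|1-z|$. Summing \eqref{eq:decay} over $r$ gives \eqref{eq:bound}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{The martingale.}
Fix $|z|\leq1$. For a bounded function $\varphi$ on $Q$, put
\begin{equation*}
D\varphi(x)=\varphi(x)-z^{\mathbf 1_\partial(x)}\,\mathbf E\varphi(S_1^x).
\end{equation*}
If $\varphi(i,j)=\alpha^i\beta^j$ with $P(\alpha,\beta)=1$, then $D\varphi=0$ on $\mathbb N^2$, while
\begin{equation*}
D\varphi(0,j)=\bigl(1-zV(\alpha,\beta)\bigr)\beta^j,\qquad
D\varphi(i,0)=\bigl(1-zH(\alpha,\beta)\bigr)\alpha^i.
\end{equation*}
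By \eqref{eq:bound} and Fubini's theorem, $D$ may be applied to $G(\cdot,z)$ term by term, and the resulting series converges absolutely. On the vertical axis, the two terms containing $\beta_m^j$ cancel by \eqref{eq:V}. On the horizontal axis, the two terms containing $\alpha_m^i$ cancel by \eqref{eq:H}. This is the compensation step of \cite[Lem.~12]{HoRa-25}, and it shows that $DG(\cdot,z)=0$ on $Q$.

Now fix $x\in Q$. Since $Z_x(n+1)=Z_x(n)+\mathbf 1_\partial(S_n^x)$, the last identity and the Markov property say that
\begin{equation*}
M_n=z^{Z_x(n)}\,G(S_n^x,z)
\end{equation*}
is a martingale. It is bounded by \eqref{eq:bound}, and $\mathbf EM_n=G(x,z)$ for all $n$.

\paragraph{Its limit.}
Suppose first that $|z|<1$. On the event $\{Z_x=\infty\}$, we have $M_n\to0$ because $G$ is bounded. On the event $\{Z_x<\infty\}$, the difference $S_n^x-(\xi_1+\cdots+\xi_n)$ is eventually constant. The strong law of large numbers applies to variables that are bounded below, even if their mean is infinite. With \ref{C2}, it shows that both coordinates of $S_n^x$ tend to $\infty$ almost surely on this event. Then $G(S_n^x,z)\to1$ by \eqref{eq:bound}, and $M_n\to z^{Z_x}$. By bounded convergence,
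\begin{equation}
\label{eq:conclusion}
G(x,z)=\mathbf E\bigl[z^{Z_x};\,Z_x<\infty\bigr]=F(x,z).
\end{equation}

Let $z\uparrow1$ in \eqref{eq:conclusion}. The left-hand side tends to $1$ by \eqref{eq:bound}, so $\mathbf P(Z_x<\infty)=1$. The condition $|z|<1$ was used only on the event $\{Z_x=\infty\}$, which we now know to be null. Hence \eqref{eq:conclusion} also holds for $|z|=1$. \qed

\section{Various remarks on the assumptions}
\label{sec:remarks}

The proof is now complete. In this section we compare \ref{C1}--\ref{C4} with the list (B1)--(B8) of \cite{HoRa-25}, and settle the cases that a word-for-word reading of that list would add.

\subsection{Heavy tails}

We evaluated $P$, $H$ and $V$ only on $(0,1]^2$. This is why the exponential moments in (B6) and the finite means in (B8) were not needed. For example, Theorem~\ref{thm:main} covers the walk with $p_{-1,1}=p_{1,-1}=\frac13$ and $p_{k,k}=\frac1{3k(k+1)}$ for $k\geq1$, whose mean is infinite.

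\subsection{Drift outside the open cone}

Condition \ref{C2} is not repeated in (B1)--(B8), but it is needed there for $\alpha_1$ and $\beta_{-1}$ to exist in $(0,1)$. Suppose, say, that $\sum kp_{k,\ell}\leq0$. Strict convexity then gives $P(\alpha,1)>1$ for all $\alpha<1$. With the convention $u^*(1)=1$, the identity $F=G$ remains true for $|z|<1$, because both sides vanish.

For $F$, note that the first coordinate of the walk, stopped at the first contact, is a non-negative supermartingale, and so converges. Since $\xi_n=(-1,1)$ infinitely often, a contact occurs almost surely, from any starting point. By the Markov property, $Z_x=\infty$ almost surely, and $F=0$.

For $G$, we use (B5), which says that some step has $k+\ell>0$. It gives $\sum\ell p_{k,\ell}>0$, and $P(\beta,\beta)<1$ for $\beta<1$. The proof of Lemma~\ref{lem:roots} then still yields $v^*(\alpha)\leq\beta_{-1}\alpha$ with $\beta_{-1}<1$, and $u^*(\beta)\leq\beta$. Thus $w_{\pm r}$ decays geometrically, and for $|z|<1$ the series converges absolutely, as in Lemma~\ref{lem:bound}. Now $w_1=w_0$ and $a_1=-a_0$. By induction, $w_{1+r}=w_{-r}$ and $a_{1+r}=-a_{-r}$ for all $r\geq0$, so $G=0$.

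\subsection{Reflections with a negative coordinate}

Assumption (B7) is labelled as non-negativity of the jumps, which is \ref{C3}. Its wording, however, only excludes steps with both coordinates non-positive. For a walk that stays in the quadrant, this would also allow $h_{-1,\ell}>0$ and $v_{k,-1}>0$ with $k,\ell\geq1$. Such a walk still stays in $Q$, and \eqref{eq:ratio} is the only step of our proof to be reconsidered.

Let $\kappa=1/(p_{-1,1}\wedge p_{1,-1})$. The equation $P(\alpha,\beta)=1$ forces $\alpha/\beta\leq\kappa$ and $\beta/\alpha\leq\kappa$. Hence, for every allowed reflection $(k,\ell)$ and every $r\geq1$,
\begin{equation*}
w_{\pm r}^{(k,\ell)}\leq\kappa\,\rho^{(r-1)(k+\ell)}.
\end{equation*}
Each denominator met in computing the $a_r$ has the form $1-zV(u^*(\beta),\beta)$ or $1-zH(\alpha,v^*(\alpha))$. These stay away from zero: as in \eqref{eq:scaling},
\begin{equation*}
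V(u^*(\beta),\beta)\leq V(\alpha_1\beta,\beta)\leq V(\alpha_1,1)<1,
\end{equation*}
and likewise for $H$.

If $h_{-1,1}=v_{1,-1}=0$, every reflection has $k+\ell\geq1$. The factor in \eqref{eq:ratio} becomes $1+O(\rho^r)$, uniformly in $|z|\leq1$, and Theorem~\ref{thm:main} holds unchanged.

If these two steps are allowed as well, the factor is at most $(1+\kappa|z|)/(1-|z|)$, which is less than $\rho^{-1/2}$ for small $|z|$. Then \eqref{eq:bound} and \eqref{eq:conclusion} hold near $z=0$, so the $f_n(x)$ are still the Taylor coefficients of $G(x,\cdot)$. The identity on the whole closed disk can be false in this case. If $h_{-1,1}=v_{1,-1}=1$, the walk started at $x=(1,0)$ alternates forever between $(1,0)$ and $(0,1)$, so that $F(x,1)=0$, whereas $G(x,1)=1$.

\begin{thebibliography}{9}

\bibitem{AdWeZi-93}
I.~J.~B.~F. Adan, J.~Wessels, and W.~H.~M. Zijm.
\newblock A compensation approach for two-dimensional {Markov} processes.
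\newblock {\em Adv. Appl. Probab.}, 25(4):783--817, 1993.

\bibitem{Bo-26}
P.~Bonnet.
\newblock Walks in the quadrant with interacting boundaries: genus zero case.
\newblock Preprint, arXiv:2603.07827, 2026.

\bibitem{DiFu-91}
P.~Diaconis and W.~Fulton.
\newblock A growth model, a game, an algebra, {Lagrange} inversion, and characteristic classes.
\newblock {\em Rend. Sem. Mat. Univ. Politec. Torino}, 49(1):95--119, 1991.

\bibitem{ErFrHu-21}
P.~A. Ernst, S.~Franceschi, and D.~Huang.
\newblock Escape and absorption probabilities for obliquely reflected {Brownian} motion in a quadrant.
\newblock arXiv:2101.01246, 2021.

\bibitem{Fr-26}
S.~Franceschi.
\newblock How to study reflected {Brownian} motion in a quadrant via kernel functional equations? {A} short survey.
\newblock Preprint, arXiv:2606.06187, 2026.

\bibitem{FrRa-22}
S.~Franceschi and K.~Raschel.
\newblock A dual skew symmetry for transient reflected {Brownian} motion in an orthant.
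\newblock arXiv:2208.00224, 2022.

\bibitem{HoRa-25}
V.~H. Hoang and K.~Raschel.
\newblock Boundary contacts for reflected random walks in the quarter plane.
\newblock Preprint, arXiv:2507.04745, 2025.

\bibitem{HoRaTa-23}
V.~H. Hoang, K.~Raschel, and P.~Tarrago.
\newblock Harmonic functions for singular quadrant walks.
\newblock {\em Indag. Math., New Ser.}, 34(5):936--972, 2023.

\end{thebibliography}
\end{document}
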